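\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\sHom}{\underline{\operatorname{Hom}}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\module}{\operatorname{mod}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\Sg}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\field}{\mathbb K}
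\newcommand{\Z}{\mathbb Z}
\newcommand{\vph}{\varphi}

\begin{document}

\title[Maximal rigid objects and singularity categories]{Endomorphism algebras of maximal rigid objects and their singularity categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which algebras are endomorphism algebras of maximal rigid objects in $2$-Calabi-Yau categories, with no finiteness or standardness assumption on the category. If the singularity category of such an algebra is generated by rigid objects, the algebra is $2$-Calabi-Yau-tilted. In the other direction, every algebra of Gorenstein dimension at most one occurs, provided that $\Hom$ and $\Ext^1$ have equal dimensions in its singularity category. Together these results characterize the algebras that occur among those of finite Cohen-Macaulay type with connected singularity category. We also show that every non-semisimple finite dimensional Jacobian algebra gives an infinite family of algebras which occur but are not $2$-Calabi-Yau-tilted.
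\end{abstract}

\maketitle

\section*{Introduction}

Cluster categories were introduced in \cite{bmrrt} as models for cluster algebras. They led to the study of cluster tilting objects, and more generally of maximal rigid objects, in $2$-Calabi-Yau triangulated categories (2-CY categories). The endomorphism algebras of the former are called \emph{2-CY-tilted}. Following Buan, Palu and Reiten \cite{bpr}, we call the endomorphism algebras of the latter \emph{2-endorigid}.

Keller and Reiten \cite{kr} proved that a 2-CY-tilted algebra is Gorenstein of dimension at most one, and that its singularity category is 3-CY. Zhou and Zhu \cite{zz} extended the first property to 2-endorigid algebras. The second does not extend. Buan, Palu and Reiten, building on \cite{a1,bikr,bo}, classified the 2-endorigid algebras coming from standard 2-CY categories of finite type. All are 2-CY-tilted, except for $\field A_2\otimes\field[t]/(t^2)$, whose singularity category is not 3-CY. Their method is to go through the list of categories. It leaves open how to recognize a 2-endorigid algebra from its own modules, and why there is an exception.

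In this paper we relate both questions to the rigid objects of the singularity category $\Sg$ of the algebra $\Gamma$, and we prove two general results pointing in opposite directions. The first is a version of the Keller--Reiten theorem for maximal rigid objects. If $\Gamma$ is 2-endorigid, then every rigid object of $\Sg$ is a 3-CY object, and if the rigid objects generate $\Sg$, then $\Gamma$ is 2-CY-tilted (Theorem~\ref{thm:kr}). An earlier criterion of this kind is the absence of loops in the quiver \cite{birs,xo}. The second result is an existence theorem. If $\Gamma$ is Gorenstein of dimension at most one and $\dim\Hom_\Sg(M,N)=\dim\Hom_\Sg(M,N[1])$ for all $M,N$, then $\Gamma$ is 2-endorigid (Theorem~\ref{thm:real}).

When $\Sg$ is connected and of finite type, one of the two results always applies. This gives our main result, Theorem~\ref{thm:main}: such an algebra is 2-endorigid if and only if either it is 2-CY-tilted, or it is Gorenstein of dimension at most one and has no non-projective rigid Cohen-Macaulay module. The algebra may have any representation type, and the 2-CY category is arbitrary. We also show that the exception in \cite{bpr} belongs to a large family. For any non-semisimple finite dimensional Jacobian algebra $\Gamma$ and any $m\geq2$, the algebra $\Gamma\otimes\field[t]/(t^m)$ is 2-endorigid and not 2-CY-tilted (Theorem~\ref{thm:tensor}).

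Section 1 contains background material. In Section 2 we study rigid modules over 2-endorigid algebras, and in Section 3 we prove the existence theorem. Section 4 deals with triangulated categories of finite type without rigid objects. The new family and the main result are given in Section 5.

\subsection*{Notation}
The field $\field$ is algebraically closed of characteristic zero, and $D=\Hom_\field(-,\field)$. Algebras, other than dg algebras, are basic and finite dimensional, and modules are right modules. All shift functors are written $[1]$.

\section{Background}

A \emph{2-CY category} is a $\Hom$-finite triangulated $\field$-category $\C$ with split idempotents and a bifunctorial isomorphism $D\Hom(X,Y)\simeq\Hom(Y,X[2])$. An object $T$ is \emph{rigid} if $\Hom(T,T[1])=0$. A rigid object $T$ is \emph{maximal rigid} if every rigid $X$ with $\Hom(T,X[1])=0$ lies in $\add T$. It is \emph{cluster tilting} if this holds for every $X$, rigid or not.

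An algebra $\Gamma$ is \emph{1-Gorenstein} if it has injective dimension at most one on both sides. We use the following result of Zhou and Zhu \cite{zz}. If $T$ is maximal rigid, then $\End(T)$ is 1-Gorenstein, and every rigid object is the cone of a morphism in $\add T$.

Let $\Gamma$ be 1-Gorenstein. Put $\D=D^b(\module\Gamma)$, and let $\Sg=\D/\per\Gamma$ be the \emph{singularity category}. The \emph{Cohen-Macaulay} modules are the $M$ with $\Ext^1(M,\Gamma)=0$. They form the category $\Sub\Gamma$ of submodules of projective modules. By \cite{b} we have $\underline{\Sub}\,\Gamma\simeq\Sg$. Moreover, for $M\in\Sub\Gamma$ and any module $N$,
\[
\Hom_\Sg(M,N)=\sHom_\Gamma(M,N),\qquad \Hom_\Sg(M,N[j])=\Ext^j_\Gamma(M,N)\quad(j\geq1).
\]
The Nakayama functor $\nu=-\otimes^L_\Gamma D\Gamma$ is an autoequivalence of $\D$ preserving $\per\Gamma$. By the Auslander--Reiten formula, $\Sg$ has a Serre functor sending $M\in\Sub\Gamma$ to $\tau M[1]\simeq\nu M[-1]$. An object $M$ of $\Sg$ is a \emph{3-CY object} if $\tau M\simeq M[2]$. We say that $\Gamma$ is of \emph{finite CM type} if $\Sg$ has only finitely many indecomposable objects up to isomorphism. Then $\Sg$ is the product of its \emph{blocks}, which correspond to the components of its AR-quiver \cite{a1}.

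The following comparison is standard, see \cite{b}.

\begin{lemma}\label{lem:tate}
Let $Y\in\D^{\geq0}$ and $Z\in\D^{\leq0}$. The map $\Hom_\D(Y,Z[j])\to\Hom_\Sg(Y,Z[j])$ is bijective for $j\geq2$ and surjective for $j=1$.
\end{lemma}

\begin{proof}
Let $Q$ be a projective resolution of $Z$ in degrees $\leq0$. Then $\Hom_\Sg(Y,Z[j])$ is the colimit of the spaces $\Hom_\D(Y,\sigma_{\leq-n}Q[j])$, where $\sigma$ denotes brutal truncation. Since $\Hom_\D(Y,\Gamma[l])=0$ for $l\geq2$, we have $\Hom_\D(Y,\sigma_{>-n}Q[j])=0$ for $j\geq2$. The claim follows from the long exact sequence.
\end{proof}

\section{Rigid modules over 2-endorigid algebras}

In this section $T$ is a maximal rigid object in a 2-CY category $\C$. We put $\T=\add T$, $\Gamma=\End(T)$ and $E=\Hom(T,-)\colon\C\to\module\Gamma$. As in the reduction of Iyama and Yoshino \cite{iy}, we consider
\[
\U=\{Y\in\C\mid\Hom(T,Y[1])=0\}=\{Y\in\C\mid\Hom(Y,T[1])=0\}.
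\]
For $Y\in\U$, a right and a left $\T$-approximation give triangles
\begin{equation}\label{eq:approx}
Y'\to T_Y\to Y\to Y'[1],\qquad Y\to T^Y\to Y''\to Y[1],
\end{equation}
with $Y',Y''\in\U$. Note that $T^Y\to Y''$ is a right $\T$-approximation.

\begin{lemma}\label{lem:exact}
Let $Y\in\U$.
\begin{enumerate}
\item Every morphism $T[1]\to Y$ factors through $\T$.
\item The functor $E$ sends the triangles \eqref{eq:approx} to short exact sequences.
\end{enumerate}
In particular $E\U\subseteq\Sub\Gamma$, and the image of $E\U$ in $\Sg$ is closed under $[\pm1]$.
\end{lemma}

\begin{proof}
Since $T[2]$ is rigid, there is a triangle $T^1[-1]\to T[1]\to T^0\to T^1$ with $T^0,T^1\in\T$. As $\Hom(T^1[-1],Y)=0$, this proves (1). Hence $\Hom(T[1],T_Y)\to\Hom(T[1],Y)$ is onto, so that $EY'\to ET_Y$ is injective. This proves (2) for the first triangle. The second is the first one for $Y''$.
\end{proof}

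Let $M\in\Sub\Gamma$. Choose a minimal presentation $ET_1\to ET_0\to M\to0$ and form a triangle $T_1\to T_0\to X_M\to T_1[1]$, so that $EX_M=M$. For every $Y\in\C$, the map $\Hom(X_M,Y)\to\Hom_\Gamma(M,EY)$ is onto, and its kernel consists of the morphisms factoring through $X_M\to T_1[1]$. Now take a left $\T$-approximation of $X_M$ and complete it to a triangle
\[
X_M\to T'\to\Phi M\to X_M[1].
\]
Then $\Phi M\in\U$.

\begin{lemma}\label{lem:phi}
\begin{enumerate}
\item For $Y\in\U$ we have $\Hom(\Phi M,Y[1])\simeq\Hom_\Sg(M,EY)$.
\item There is a triangle $M[1]\to E\Phi M\to\tau M\to M[2]$ in $\Sg$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\Hom(T',Y[1])=0$, the left hand side is the cokernel of $\Hom(T',Y)\to\Hom(X_M,Y)$. This is $\Hom(X_M,Y)$ modulo the morphisms factoring through $\T$. By Lemma~\ref{lem:exact}(1), these include the kernel of $\Hom(X_M,Y)\to\Hom_\Gamma(M,EY)$. Their images are exactly the maps factoring through a projective module.

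(2) The map $M\to ET'$ is a left $\add\Gamma$-approximation, hence injective. So there is an exact sequence
\[
0\to M\to ET'\to E\Phi M\to E(X_M[1])\to0.
\]
The module $E(X_M[1])$ is the kernel of $E(T_1[2])\to E(T_0[2])$. By the 2-CY property this map is $\nu ET_1\to\nu ET_0$, whose kernel is $\tau M$.
\end{proof}

\begin{theorem}\label{thm:kr}
There is a thick subcategory $\N$ of $\Sg$ with the following properties.
\begin{enumerate}
\item Every rigid object of $\Sg$ belongs to $\N$.
\item Every object of $\N$ is a 3-CY object.
\item If $\N=\Sg$, then $T$ is cluster tilting in the 2-CY category $\thick T$.
\end{enumerate}
In particular, a 2-endorigid algebra whose singularity category is generated, as a thick subcategory, by rigid objects is 2-CY-tilted.
\end{theorem}

\begin{proof}
Let $\N$ consist of the objects $M$ such that $\Hom_\Sg(M,EY)=0$ for all $Y\in\U$. It is thick by Lemma~\ref{lem:exact}. By Lemma~\ref{lem:phi}(1) and the maximal rigidity of $T$, we have for $M\in\Sub\Gamma$
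\[
M\in\N\iff\Hom_\Sg(M,E\Phi M)=0\iff\Phi M\in\T.
\]

(1) If $M$ is rigid, then $\Hom_\Sg(M,M[1])$ vanishes, and so does its dual $\Hom_\Sg(M,\tau M)$. By Lemma~\ref{lem:phi}(2) we get $\Hom_\Sg(M,E\Phi M)=0$.

(2) If $M\in\N$, then $E\Phi M$ is projective. So $\tau M\simeq M[2]$ by Lemma~\ref{lem:phi}(2).

(3) Assume $\N=\Sg$. Then $EY$ is projective for all $Y\in\U$. Given $Y\in\U$, choose $T_Y$ such that $ET_Y\to EY$ is bijective. The sequence $0\to EY\to ET^Y\to EY''\to0$ splits, so the composition $T_Y\to Y\to T^Y$ is a split monomorphism. Hence $Y\simeq T_Y\oplus Y_0$, where $Y_0$ lies in $\U_0=\{Y\in\U\mid EY=0\}$.

We claim that $\U_0$ is closed under $[\pm1]$. Let $Y\in\U_0$. We may take $T_Y=0$, and then $Y[-1]=Y'$ lies in $\U_0$ by Lemma~\ref{lem:exact}(2). Next write $Y''=T_2\oplus Z$ with $T_2\in\T$ and $Z\in\U_0$. As $T^Y\to Y''$ is a right approximation, $Y$ is the direct sum of $Z[-1]$ and an object of $\T$. The latter is zero since $EY=0$, so $Y[1]\simeq Z$. This proves the claim.

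It follows that $\Hom(\thick T,\U_0)=0$, and therefore $\U\cap\thick T=\T$.
\end{proof}

The next corollary is a strong form of the Auslander--Reiten conjecture for 2-endorigid algebras.

\begin{corollary}
If $\Gamma$ is 2-endorigid and $\Ext^1(M,M\oplus\Gamma)=0=\Ext^3(M,M)$, then $M$ is projective.
\end{corollary}

\begin{proof}
The module $M$ is Cohen-Macaulay and rigid, hence a 3-CY object. So $\underline{\End}(M)\simeq D\Ext^3(M,M)=0$.
\end{proof}

\section{Cluster categories of 1-Gorenstein algebras}

In this section $\Gamma$ is any 1-Gorenstein algebra, and $F=\nu[-2]$. Since $D\Gamma$ has projective dimension at most one on both sides, we have
\begin{equation}\label{eq:amp}
F\D^{\geq0}\subseteq\D^{\geq1},\qquad F^{-1}\D^{\leq0}\subseteq\D^{\leq-1},\qquad F^{-1}\D^{\geq0}\subseteq\D^{\geq-2}.
\end{equation}

\subsection{The construction}

Let $\Lambda$ be Keller's dg orbit algebra of $\Gamma$ by the invertible bimodule $D\Gamma[-2]$, see \cite{k} and \cite[Section 2]{hi}. It is a dg algebra with an additional grading by weights, $\Lambda=\bigoplus_{i\in\Z}\Lambda_i$, having the following properties.
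\begin{itemize}
\item[-] The dg algebra $A=\Lambda_0$ is quasi-isomorphic to $\Gamma$, and $\Lambda_1\simeq DA[-2]$ as bimodules.
\item[-] The multiplications $\Lambda_i\otimes^L_A\Lambda_j\to\Lambda_{i+j}$ are quasi-isomorphisms.
\end{itemize}
Put $\C_\Gamma=\per\Lambda$, $\pi=-\otimes^L_A\Lambda$ and $T=\pi\Gamma$. For $Y\in\per\Gamma$ and any complex $Z$ we have
\begin{equation}\label{eq:orbit}
\Hom(\pi Y,\pi Z)=\bigoplus_{i\in\Z}\Hom(Y,F^iZ).
\end{equation}
The following is well known when $\Gamma$ has finite global dimension \cite{k,a2}.

\begin{lemma}\label{lem:cy}
The category $\C_\Gamma$ is 2-CY, and $T$ is rigid with $\End(T)\simeq\Gamma$.
\end{lemma}

\begin{proof}
By \eqref{eq:amp}, we have $F^i\Gamma\in\D^{\geq i+1}$ and $F^{-i}\Gamma\in\D^{\leq-i}$ for $i\geq1$. Hence each $H^j(\Lambda)$ is finite dimensional, $H^0(\Lambda)=\Gamma$ and $H^1(\Lambda)=0$. It remains to show that $\Lambda\simeq D\Lambda[-2]$ as bimodules.

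Write $\otimes$ for $\otimes^L_A$, and $\HH$ for the Hochschild chain complex. The isomorphism $\Lambda_1\simeq DA[-2]$ is given by a linear form $t$ on $H^2\HH(A,\Lambda_1)$. There is a triangle of graded $\Lambda$-bimodules
\[
\Lambda\otimes\Lambda_1\otimes\Lambda\to\Lambda\otimes\Lambda\to\Lambda\to,
\]
whose first map is $x\otimes v\otimes y\mapsto xv\otimes y-x\otimes vy$. Indeed, in weight $n$ this is the telescope $\bigoplus_\Z\Lambda_n\to\bigoplus_\Z\Lambda_n\to\Lambda_n$. So the weight one part of $\HH(\Lambda,\Lambda)$ is the cone of the difference of two maps $\HH(A,\Lambda_1\otimes A)\to\HH(A,\Lambda_1)$. Both are the canonical isomorphism. Hence $t$ extends to $\HH(\Lambda,\Lambda)$, and it defines a homogeneous morphism of bimodules $\Lambda\to D\Lambda[-2]$. On $\Lambda_0$ this is the isomorphism $A\simeq D\Lambda_1[-2]$. Every graded dg $\Lambda$-module $M$ satisfies $M_i\simeq M_0\otimes\Lambda_i$, so the morphism is invertible.
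\end{proof}

The next lemma is a variant of the gradability of rigid objects in \cite{kmv,ao}.

\begin{lemma}\label{lem:lift}
Every rigid object $X$ of $\C_\Gamma$ is isomorphic to $\pi Y$ for some $Y\in\per\Gamma$.
\end{lemma}

\begin{proof}
We may assume that $X$ is semi-free. Then there is a linear map $\nabla\colon X\to X$ of degree zero such that $\nabla(x\lambda)=\nabla(x)\lambda+ix\lambda$ for $\lambda\in\Lambda_i$. The commutator $[d,\nabla]$ is a closed $\Lambda$-linear endomorphism of degree one, hence a boundary. After subtracting a $\Lambda$-linear map from $\nabla$, we may assume $[d,\nabla]=0$.

Thus $X$ is a dg module over $A[z]$, with $z$ acting by $\nabla$. For $\alpha\in\field$, let $X_\alpha$ be the cocone of $X\to X[(z-\alpha)^{-1}]$. Since $H^j(X)$ is finite dimensional, $H^j(X_\alpha)$ is its generalized $\alpha$-eigenspace, and $X\simeq\bigoplus_\alpha X_\alpha$ in the derived category of $A$. The multiplication $X\otimes^L_A\Lambda_i\to X$ is a quasi-isomorphism which transforms $z+i$ into $z$. So it identifies $X_\alpha\otimes^L_A\Lambda_i$ with $X_{\alpha+i}$.

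Let $Y$ be the sum of the $X_\alpha$, where $\alpha$ runs through a set of representatives of $\field/\Z$. As $\field$ has characteristic zero, $\pi Y\to X$ is an isomorphism. The functor $\Hom(Y,-)$ is a direct summand of $\Hom(\pi Y,\pi-)$, which commutes with direct sums. Hence $Y$ is perfect.
\end{proof}

\subsection{Maximal rigidity}

We now show that a rigid object which is compatible with $T$ produces a chain of objects in $\Sg$ satisfying two inequalities.

\begin{proposition}\label{prop:chain}
If $T$ is not maximal rigid in $\C_\Gamma$, there are objects $L_i$ of $\Sg$, for $i\in\Z$, almost all zero, such that
\begin{align*}
\sum_i\dim\Hom_\Sg(L_i,L_i)&>\sum_i\dim\Hom_\Sg(L_{i+1},L_i),\\
\sum_i\dim\Hom_\Sg(L_i,L_i[1])&\leq\sum_i\dim\Hom_\Sg(L_{i+1},L_i[1]).
\end{align*}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:lift} and \eqref{eq:orbit}, there is $X\in\per\Gamma$ such that $\pi X\notin\add T$, $\Hom_\D(X,X[1])=0$ and $H^1(F^iX)=0$ for all $i$. We proceed in three steps.

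(1) \emph{A filtration of $X$.} Consider the t-structures given by $\D_i^{\leq n}=F^{-i}\D^{\leq n}$ and $\D_i^{\geq n}=F^{-i}\D^{\geq n}$. Since $H^1(F^iX)=0$, there are triangles
\[
X_i\to X\to X^i\to X_i[1],\qquad X_i\in\D_i^{\leq0},\quad X^i\in\D_i^{\geq2}.
\]
By \eqref{eq:amp}, we have $X_{i+1}\in\D_i^{\leq-1}$ and $X^{i+1}\in\D_i^{\geq0}$. So $X_{i+1}$ is the next truncation of $X$ for the $i$-th t-structure. We obtain triangles
\[
X_{i+1}\to X_i\to G_i\to X_{i+1}[1],\qquad G_i=F^{-i}M_i,\quad M_i=H^0(F^iX).
\]
Also $X_i=X$ for $i\ll0$ and $X_i=0$ for $i\gg0$. Let $L_i$ be the image of $X_i$ in $\Sg$, and let $y_i\colon L_{i+1}\to L_i$ be the induced map. Since $X$ is perfect, almost all $L_i$ vanish, and $X^i\simeq L_i[1]$ in $\Sg$.

(2) \emph{Some $L_i$ is non-zero.} In the triangle $G_i\to X^{i+1}\to X^i\to G_i[1]$, the second and third terms lie in $\D_{i+1}^{\geq2}$. Hence so does $G_i$. This gives
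\[
D\Ext^1(M_i,\Gamma)=\Tor_1(M_i,D\Gamma)=H^1(FM_i)=0,
\]
so $M_i\in\Sub\Gamma$. If all $L_i$ were zero, each $M_i$ would be perfect, and therefore projective. Then $\pi X$ would be an iterated extension of objects of $\add T$, and so would lie in $\add T$.

(3) \emph{The inequalities.} Represent the sequence $(X_i)$ by a bounded above complex of projectives $P$ with a finite filtration by subcomplexes $P_i$, split in each degree. Consider the following subcomplexes of $\Hom^\bullet(P,P)$:
\[
U_i=\Hom^\bullet(P/P_i,P_i),\qquad V_i=\Hom^\bullet(P/P_{i+1},P_i),\qquad W=\{f\mid f(P_i)\subseteq P_i\text{ for all }i\}.
\]
The difference of the inclusions $U_i\subseteq V_i$ and $U_i\subseteq V_{i-1}$, and the sum of the inclusions $V_i\subseteq W$, give a sequence of complexes
\begin{equation}\label{eq:ses}
0\to\bigoplus_iU_i\xrightarrow{\ \delta\ }\bigoplus_iV_i\to W\to0.
\end{equation}
It is exact. To see this, forget the differentials and split the filtration. The block of maps from the $p$-th to the $l$-th layer occurs in $U_i$ for $p<i\leq l$, in $V_i$ for $p\leq i\leq l$, and in $W$ for $p\leq l$.

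The quotient $\Hom^\bullet(P,P)/W$ is filtered by the complexes $\RHom(G_p,G_l)$ with $p>l$. These have no cohomology in degrees $\leq0$, since $G_p\in\D_l^{\leq-1}$ and $G_l\in\D_l^{\geq0}$. So $H^1(W)$ embeds into $\Hom_\D(X,X[1])=0$. By \eqref{eq:ses}, the map $H^1(\delta)$ is surjective and $H^2(\delta)$ is injective.

Since $F$ preserves $\per\Gamma$, Lemma~\ref{lem:tate} applies to each of our t-structures. Recall that $X_i\in\D_i^{\leq0}$, $X^i\in\D_i^{\geq2}$ and $X^{i+1}\in\D_i^{\geq0}$. Hence the map
\[
H^j(U_i)=\Hom_\D(X^i,X_i[j])\to\Hom_\Sg(L_i,L_i[j-1])
\]
is bijective for $j=1,2$, and the map
\[
H^j(V_i)=\Hom_\D(X^{i+1},X_i[j])\to\Hom_\Sg(L_{i+1},L_i[j-1])
\]
is surjective for $j=1$ and bijective for $j=2$. The injectivity of $H^2(\delta)$ now gives the second inequality. The surjectivity of $H^1(\delta)$ shows that
\[
\bigoplus_i\Hom_\Sg(L_i,L_i)\to\bigoplus_i\Hom_\Sg(L_{i+1},L_i),\qquad(f_i)\mapsto(f_iy_i-y_if_{i+1})
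\]
is onto. Its kernel contains the family of identities, which is non-zero by (2). This gives the first inequality.
\end{proof}

\begin{theorem}\label{thm:real}
Let $\Gamma$ be a 1-Gorenstein algebra such that $\dim\sHom(M,N)=\dim\Ext^1(M,N)$ for all $M,N\in\Sub\Gamma$. Then $T$ is maximal rigid in $\C_\Gamma$. In particular, $\Gamma$ is 2-endorigid.
\end{theorem}

\begin{proof}
Under this assumption the two inequalities of Proposition~\ref{prop:chain} contradict each other. Now use Lemma~\ref{lem:cy}.
\end{proof}

\section{Triangulated categories of finite type without rigid objects}

Let $\Sg$ be a $\Hom$-finite triangulated $\field$-category with split idempotents, with finitely many indecomposables and a connected AR-quiver. By \cite{xz,a1}, this quiver is $\Z\Delta/G$, where $\Delta$ is a Dynkin diagram and $G$ is an infinite cyclic group of automorphisms. We identify the vertices of $\Z\Delta$ with the indecomposables of $D^b(\field\Delta)$, and write $\bar x$ for the object of $\Sg$ given by the vertex $x$. The covering functor of \cite[Section 5]{a1} and Serre duality give
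\begin{equation}\label{eq:cover}
\dim\Hom_\Sg(\bar x,\bar y[j])=\sum_{g\in G}\dim\Hom(x,gy[j])\qquad(j=0,1).
\end{equation}
No standardness is needed for this. In particular, $\bar x$ is non-rigid if and only if $\Hom(x,g\tau x)\neq0$ for some $g\in G$.

\begin{lemma}\label{lem:dynkin}
Assume that $\Sg$ has no non-zero rigid object. Then $G$ contains $[2]$, and $G$ fixes no non-zero vector in $K=K_0(\field\Delta)\otimes\mathbb Q$.
\end{lemma}

\begin{proof}
We go through the possible generators of $G$, listed in \cite[Section 2.2]{a1}, using the $\Hom$-hammocks of $\Z\Delta$. Recall that $[2]=\tau^{-h}$, where $h$ is the Coxeter number, and that $\tau$ has the eigenvalues $e^{2\pi im/h}$ on $K$, where $m$ runs through the exponents. In particular, the lemma holds if $G$ contains $\tau$ or $[1]$.

\emph{Type} $A_n$. Let $x$ be a boundary vertex. The only boundary vertices $y$ with $\Hom(x,y)\neq0$ are $x$ and $\tau x[1]$. So $G$ contains $\tau$ or $[1]$.

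\emph{Type} $D_n$, with generator $g=\tau^r\vph^\epsilon$, where $\vph$ is a diagram automorphism of order two. Let $x$ be the end vertex fixed by $\vph$. Then $\Hom(x,\tau^{-k}x)\neq0$ only for $k=0,n-2$. So $r$ divides $n-1$, and $[-2]=\tau^{2n-2}\in G$. If $x'$ is one of the other two end vertices, then $\Hom(x',\tau^{-k}\vph^lx')\neq0$ only if $k\equiv l$ modulo $2$. So $r+\epsilon$ is odd, as otherwise $\bar x'$ would be rigid. On the $(-1)$-eigenline of $\vph$ in $K$, the element $g$ acts by $(-1)^{r+\epsilon}=-1$. On the $\vph$-invariant subspace, $g^{(n-1)/r}$ acts by $\tau^{n-1}=-1$.

\emph{Type} $D_4$, with generator $g=\tau^r\rho$, where $\rho$ has order three. For an end vertex $x$, we have $\Hom(x,\tau^{-k}\rho^lx)\neq0$ only for $(k,l)=(0,0),(1,\pm1),(2,0)$. So $r\leq2$. If $r=1$, then $g^3=[-1]$. If $r=2$, then $g^3=[-2]$. In this case $g$ acts by $\tau^2$ on the $\rho$-invariant plane, where the eigenvalues of $\tau$ are the primitive sixth roots of unity, and by $\rho$ on the complementary plane. So $g$ has no eigenvalue $1$.

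\emph{Type} $E_6$. Let $x$ be the end of a long arm. Then $\Hom(x,\tau^{-k}x)\neq0$ only for $k=0,3$, and $\Hom(x,\tau^{-k}\vph x)\neq0$ only for $k=2,5$. So $G$ contains one of $\tau$, $\tau^4$, $\tau^3\vph$ and $\tau^6\vph=[-1]$. Each of these has $\tau^{12}$ as a power. None has eigenvalue $1$, since the exponents are $1,4,5,7,8,11$ and $\vph$ acts by $-\tau^6$.

\emph{Type} $E_7$, with generator $\tau^r$. At the end of the longest arm, $\Hom(x,\tau^{-k}x)\neq0$ only for $k=0,4,8$. At the end of the arm of length two, this happens only for $k=0,3,5,8$. So $r$ divides $5$ or $9$, and it also divides $4$, $6$ or $9$. Hence $r$ divides $9$, and $[-1]=\tau^9\in G$.

\emph{Type} $E_8$, with generator $\tau^r$. At the end of the longest arm, $\Hom(x,\tau^{-k}x)\neq0$ only for $k=0,5,9,14$. So $r$ is a proper divisor of $30$. The eigenvalues of $\tau$ are primitive $30$-th roots of unity, and the claim follows.
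\end{proof}

\begin{proposition}\label{prop:euler}
If $\Sg$ has no non-zero rigid object, then $\dim\Hom_\Sg(M,N)=\dim\Hom_\Sg(M,N[1])$ for all $M$ and $N$.
\end{proposition}

\begin{proof}
Let $\langle-,-\rangle$ be the Euler form on $K$. Since $[2]\in G$, formula \eqref{eq:cover} gives
\[
\dim\Hom_\Sg(\bar x,\bar y)-\dim\Hom_\Sg(\bar x,\bar y[1])=\Big\langle x,\sum_{g\in G/\langle[2]\rangle}gy\Big\rangle.
\]
The second argument is a $G$-invariant vector of $K$, so it is zero.
\end{proof}

\section{2-endorigid algebras which are not 2-CY-tilted}

\subsection{Tensor products with truncated polynomial rings}

Let $\Gamma$ be the Jacobian algebra of a Jacobi-finite quiver with potential. By \cite{a2,kl}, there is a dg algebra $\Lambda$ with $H^0(\Lambda)=\Gamma$ and finite dimensional cohomology in each degree, such that $D\Lambda\simeq\Lambda[2]$ as bimodules and $\Lambda$ is cluster tilting in $\per\Lambda$. These are the only properties of $\Gamma$ that we use. Let $R=\field[t]/(t^m)$ with $m\geq2$.

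\begin{theorem}\label{thm:tensor}
The algebra $\Gamma\otimes R$ is 2-endorigid. It is not 2-CY-tilted, unless $\Gamma$ is semisimple.
\end{theorem}

\begin{proof}
Since $R$ is symmetric, $\C=\per(\Lambda\otimes R)$ is 2-CY. The object $T=\Lambda\otimes R$ is rigid, with endomorphism algebra $\Gamma\otimes R$. Let $X\in\C$ be cofibrant with $\Hom(T,X[1])=H^1(X)=0$. As a $\Lambda$-module, $X$ is perfect, so it lies in $\add\Lambda$. Hence $P=X\otimes R$ lies in $\add T$.

The ring $R^e=\field[s,t]/(s^m,t^m)$ is local, and $R$ has a $2$-periodic free resolution over it, with differentials $u=s-t$ and $v=\sum_{a+b=m-1}s^at^b$. Let $R'=uR^e$ and $X'=X\otimes_RR'$. Since $P=X\otimes_RR^e$, we get a triangle
\begin{equation}\label{eq:split}
X'\to P\to X\to X'[1].
\end{equation}
Let $Q$ be a minimal homotopically projective complex of free $R^e$-modules representing $\RHom(X,P)$. As $X$ is compact, we have $H^j(Q\otimes_{R^e}N)=\Hom(X,X\otimes_RN[j])$ for every $R^e$-module $N$. Taking $N=\field$ shows that each $Q^j$ has finite rank. Moreover $H^1(Q)=\Hom(X,P[1])=0$. So $Q^0\to Q^1\to Q^2$ is the beginning of a free resolution of a finite dimensional module $Z$, and
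\[
\Hom(X,X[1])=\Tor_1^{R^e}(Z,R),\qquad\Hom(X,X'[1])=\Tor_1^{R^e}(Z,R')=\Tor_2^{R^e}(Z,R).
\]
These spaces are $\ker u/vZ$ and $\ker v/uZ$. As in the theory of the Herbrand quotient, they have the same dimension, namely $\dim Z-\dim uZ-\dim vZ$. So if $X$ is rigid, then \eqref{eq:split} splits and $X\in\add T$. Thus $T$ is maximal rigid.

Assume now that $\Gamma\otimes R$ is 2-CY-tilted. By \cite{kr}, we have $\nu N\simeq N[4]$ for all objects $N$ of its singularity category. For a $\Gamma$-module $M$, this gives $\nu M\otimes\field\simeq M\otimes\field[4]$, where $\field$ is the simple $R$-module. Multiplication by a primitive idempotent $e$ of $\Gamma$ induces a functor to $\underline{\module}\,R$. Counting indecomposable summands there, we find
\[
\sum_j\dim H^j(\nu M)e=\dim Me.
\]
Applied to the simple modules, this shows that each $\nu S$ is a shift of $S$. Applied to the projective cover of $S$, it shows that $\nu$ fixes the class of this cover in $K_0(\module\Gamma)$, so the shift is even. As $\nu S$ has cohomology only in degrees $-1$ and $0$, we get $\nu S\simeq S$ for all $S$. Hence $\Tor_1(S,D\Gamma)=0$ for all $S$, so $\Gamma$ is self-injective, and each $S\otimes\field$ is periodic.

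The minimal projective resolution of $S\otimes\field$ is the tensor product of those of $S$ and $\field$. Its terms have unbounded dimension unless $S$ is projective. So $\Gamma$ is semisimple.
\end{proof}

The exceptional algebra of \cite{bpr} is the case $\Gamma=\field A_2$ and $m=2$.

\subsection{The 2-endorigid algebras of finite CM type}

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a 1-Gorenstein algebra of finite CM type, with singularity category $\Sg$.
\begin{enumerate}
\item If no block of $\Sg$ contains a non-zero rigid object, then $\Gamma$ is 2-endorigid.
\item If every block of $\Sg$ contains a non-zero rigid object, then $\Gamma$ is 2-endorigid if and only if it is 2-CY-tilted.
\end{enumerate}
In particular, if $\Sg$ is connected, then $\Gamma$ is 2-endorigid if and only if either it is 2-CY-tilted, or $\Ext^1(M,M)\neq0$ for every non-projective $M\in\Sub\Gamma$.
\end{theorem}

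\begin{proof}
(1) Apply Proposition~\ref{prop:euler} to each block, and then Theorem~\ref{thm:real}.

(2) Assume that $\Gamma$ is 2-endorigid, and let $\N$ be as in Theorem~\ref{thm:kr}. Since $\tau M\simeq M[2]$ for $M\in\N$, the thick subcategory $\N$ is closed under $\tau^{\pm1}$. So it contains every AR-triangle starting or ending in one of its objects, and it is a product of blocks. It contains all rigid objects, so $\N=\Sg$, and $\Gamma$ is 2-CY-tilted. The converse holds because cluster tilting objects are maximal rigid.
\end{proof}

\begin{remark}
In case (1), Lemma~\ref{lem:dynkin} shows that $[2]$ fixes the objects of $\Sg$, because the shift acts on the AR-quiver as it does on $\Z\Delta$ \cite[Section 4]{a1}. By \cite{kr}, such an algebra can therefore be 2-CY-tilted only if $\tau$ fixes all objects of $\Sg$. For example, let $Q$ be a Dynkin quiver. By \cite{rz}, the singularity category of $\field Q\otimes\field[t]/(t^2)$ is $D^b(\field Q)/[1]$, which has no non-zero rigid object. This accounts for the exception in \cite{bpr}.
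\end{remark}

\begin{remark}
Theorem~\ref{thm:main} applies to algebras of finite representation type, whatever 2-CY category they come from. It does not settle the case where $\Sg$ has blocks of both kinds. There the proof of (2) gives a necessary condition: each block containing a non-zero rigid object must consist of 3-CY objects. We do not prove that this condition is sufficient.
\end{remark}

\end{document}
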